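# Mapping many modes of light onto atomic spins and back: a memory capacity quadratic in the optical depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the single-pass Faraday interaction can store and retrieve both quadratures of $N$ modes of light while adding $2.18\sqrt N/D$ noise photons per mode. Here $D$ is the total optical depth, $1\ll N\ll D^2$, and the optics is lossless. Only laser light, linear optics and homodyne feedback are required. We prove that no linear single-pass protocol adds less than $1.41\sqrt N/D$ photons, and that passive memories add at least of order $N/D$. The number of modes stored at a given fidelity thus grows as $D^2$ rather than as $D$. For a single cell we also find the exact minimum noise of writing and of reading at every optical depth.

---

A quantum network needs memories that accept many modes of light and return them with little noise. Atomic ensembles can do this without a cavity, and the resource they use is optical depth [1]. Schori *et al.* [2] recorded one quadrature of light in a long-lived cesium spin by means of the Faraday interaction. They left open the storage of the second quadrature, the return of the state to light, and the storage of many frequency components, for which they suggested a magnetic field gradient. Both quadratures were later stored using feedback [3], and continuous feedback is known to write one mode onto one oscillator with an error inversely proportional to the cooperativity [4]. Proposals for faithful Faraday read-out rely on several passes [5] or on squeezed light; with coherent light the single-pass scheme of [6] reaches a fidelity of $3/4$.

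For memories based on absorption, the optimal single-mode error is inversely proportional to the optical depth [7]. The number of temporal modes grows as the square root of the depth without inhomogeneous broadening, and linearly with it [8]. The atomic frequency comb also follows the linear law once the depth is summed over its teeth. We know of no faster growth for one transverse mode and one pass.

In this Letter we show that the optimal growth is quadratic. Atoms that hold no data are used to squeeze the light on its way to the atoms that do. Squeezing is known to strengthen weak interfaces [9], and a spin ensemble is known to squeeze light [10]. The new point is that one squeezer serves all the modes, so that it pays even when its atoms and its noise are counted. For the least number $m_{\rm opt}$ of photons added per mode by writing and reading, we prove

$$
\big(\sqrt2-o(1)\big)\frac{\sqrt N}{D}\;\le\; m_{\rm opt}\;\le\;\Big(\frac{8\sqrt2}{3\sqrt3}+o(1)\Big)\frac{\sqrt N}{D}
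\tag{1}
$$

as $N\to\infty$ and $N/D^2\to0$.

We start from the model of [2]. The atoms and a strong carrier are polarized along $x$, and $a(t)$ is the $y$-polarized quantum field, with $[a(t),a^\dagger(t')]=\delta(t-t')$. Put $b=(J_z-iJ_y)/\sqrt{2J_x}$ and reverse the sign of the Larmor frequency $\Omega$. Equations (1)–(3) of [2] become

$$
\begin{aligned}
a^{\rm out}&=a+\tfrac12\sqrt\kappa\,(b+b^\dagger),\\
\dot b&=-(i\Omega+\tfrac12\gamma)b-\tfrac12\sqrt\kappa\,(a-a^\dagger)+\sqrt\gamma\,\xi .
\end{aligned}
\tag{2}
$$

Here $\kappa=a_0^2S_xJ_x$, with $a_0$ the coupling constant of [2], $\gamma=2\Gamma$ is the decay rate, and $\xi$ is vacuum noise. We call $d=\kappa/\gamma$ the optical depth of the cell. It is proportional to the resonant optical depth when the decay is proportional to the probe power [1]. It also equals twice the ratio of the back action and projection noise areas of [2] for a coherent probe. Decay in the dark is neglected.

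The lower bound in (1) holds for a much wider class of devices. We allow any number of cells, each with a column $b$ of spin modes and any number of beams $a_i$, obeying the input-output equations [11]

$$
\begin{aligned}
a_i^{\rm out}&=a_i+u_i^\dagger b+v_i^{T}b^\dagger,\\
\dot b&=-(i\Omega+\tfrac12\gamma)b+\sum_i\big(v_i\bar a_i^\dagger-u_i\bar a_i\big)+\sqrt\gamma\,\xi .
\end{aligned}
\tag{3}
$$

A bar denotes the mean of input and output, and $b^\dagger$ is the column of creation operators. The Hermitian matrix $\Omega$, the rate $\gamma$ and the vectors $u_i,v_i$ may depend on time and on the cell. In cell $k$ they satisfy

$$
\sum_i\big(|u_i|^2+|v_i|^2\big)\le \tfrac12 d_k\gamma,\qquad D=\sum_k d_k .
\tag{4}
$$

Faraday coupling is the case $u_i=v_i$, and Raman coupling is $v_i=0$. Field gradients and local illumination are included, since cells may be arbitrarily thin.

A *linear single-pass protocol* has a writing stage followed by a reading stage, with settings fixed in advance. In each stage the light meets the cells in a fixed order, crossing each once or bypassing it. Passive linear optics and homodyne detectors may be placed anywhere, and the records may be fed back linearly to displace atoms or light. No light is kept between the stages. Apart from the signal and the classical carriers, all inputs are in vacuum, which for the atoms is the coherent spin state.

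The signal modes $A_1,\dots,A_N$ are to be returned at unit gain, as modes $B_j=A_j+n_j$, where $n_j$ is linear in the other inputs. The added noise is

$$
m=\frac1N\sum_j\langle n_j^\dagger n_j\rangle .
\tag{5}
$$

Since $A_j$ and $B_j$ are both canonical, $[n_j,n_j^\dagger]=0$. Hence *the squared coefficients of the creation operators in all the $n_j$ sum to $Nm$, and so do those of the annihilation operators*. In our protocols the noise is phase insensitive and independent between modes, so each mode returns any coherent state with fidelity $1/(1+m)$.

Consider first one Faraday cell. A stepped magnetic field divides it into $N$ equal slices with distinct Larmor frequencies $\Omega_j>0$, each of depth $\nu=d/N$. Let $a_\pm$ be the sidebands of the light at $\pm\Omega_j$, and put $Y=a_++a_-^\dagger$ and $Z=a_+-a_-^\dagger$. In its rotating frame, slice $j$ obeys

$$
Y^{\rm out}=Y+\sqrt{\nu\gamma}\,b,\qquad Z^{\rm out}=Z,\qquad
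\dot b=-\tfrac12\gamma b-\tfrac12\sqrt{\nu\gamma}\,Z+\sqrt\gamma\,\xi .
\tag{6}
$$

This narrow-band limit is controlled. No slice changes $a-a^\dagger$, so each is driven by the input alone. The omitted terms are responses of these independent oscillators to off-resonant drives. At fixed $N$, $d$ and pulse length, their coefficients vanish as the $\Omega_j$ and their spacings grow. All noise values that we attain are understood in this limit and that of long pulses.

Choose a rate $\lambda$ and define

$$
\ell=\frac{\gamma}{2\lambda},\qquad g_\pm=\frac{1\pm\ell}{\sqrt{\nu\ell}},\qquad O_f=\int_0^Tf(t)O(t)\,dt .
\tag{7}
$$

For writing, take $f=\sqrt{2\lambda}\,e^{\lambda(t-T)}$. Multiplying the equation for $\dot b$ by $f$ and integrating by parts gives, for $\lambda T\to\infty$,

$$
\begin{gathered}
\tfrac12g_-Y_f^{\rm out}-b(T)=p\,a_{+f}+q\,a_{-f}^\dagger-\sqrt\ell\,\xi_f,\\
p+q=g_-,\qquad p^2-q^2=1-\ell .
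\end{gathered}
\tag{8}
$$

The quantity $Y_f^{\rm out}$ is a filtered photocurrent, so a radio-frequency displacement of the slice produces the left side, up to a sign. This is a pulsed, multimode form of the feedback of [3,4]. Take $a_{+f}$ as the signal. Unit gain, $p=1$, is reached at $q=\sqrt\ell=1/(1+\sqrt\nu)$, and the noise is

$$
m_{\rm write}=\frac1{\big(1+\sqrt{d/N}\,\big)^2}.
\tag{9}
$$

For reading, take $f=\sqrt{2\lambda}\,e^{-\lambda t}$. The same integration gives

$$
\begin{gathered}
\tfrac12\big(g_+Y_f^{\rm out}+g_+^{-1}Z_f^{\rm out}\big)=b(0)+p\,a_{+f}+q\,a_{-f}^\dagger+\sqrt\ell\,\xi_f,\\
p+q=g_+,\qquad q^2-p^2=\ell .
\end{gathered}
\tag{10}
$$

The feed-forward amplifier of Josse *et al.* [12], applied to the two sidebands, turns the left side into a travelling mode. A filter transmits the upper sidebands with amplitude $\tau$ and reflects the lower ones completely. Let $\rho=\sqrt{1-\tau^2}$, and let $a_v$ be the vacuum at the free port. Homodyne detection of the reflected beam yields $\rho a_+^{\rm out}-\tau a_v\pm a_-^{{\rm out}\dagger}$. Adding $\rho/\tau$ times this record to the transmitted field $\tau a_+^{\rm out}+\rho a_v$ cancels $a_v$ and leaves $(a_+^{\rm out}\pm\rho a_-^{{\rm out}\dagger})/\tau$. This is the required operator with $g_+=(1\pm\rho)/\tau$, which can take any positive value. The noise is $q^2$, so we attain

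$$
m_{\rm read}=\min_{\ell>0}\frac14\Big(g_++\frac{\ell}{g_+}\Big)^2
\simeq\frac4{3\sqrt3}\sqrt{\frac Nd}\qquad(d\gg N).
\tag{11}
$$

The single-pass read-out fidelity therefore tends to one without squeezed or entangled light. We show below that (9) and (11) are the exact optima for one Faraday cell. Such a cell holds only of order $d$ modes.

To go further, we place a second Faraday cell of depth $d_h$, the *helper*, in front of the storage cell. It is run in the steady state, with Larmor frequency $\Omega_h$, decay rate $\gamma_h$ and reservoir noise $\zeta$. Solving (2) at the sideband frequency $\omega$ gives exactly

$$
Z^{\rm out}=Z,\qquad Y^{\rm out}=Y+\Lambda Z+\sigma_1\zeta_++\sigma_2\zeta_-^\dagger ,
\tag{12}
$$

where

$$
\begin{gathered}
\Lambda=\tfrac12d_h\gamma_h(\chi_2-\chi_1),\qquad \sigma_{1,2}=\sqrt{d_h}\,\gamma_h\chi_{1,2},\\
\chi_1^{-1}=\tfrac12\gamma_h+i(\Omega_h-\omega),\qquad
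\chi_2^{-1}=\tfrac12\gamma_h-i(\Omega_h+\omega).
\end{gathered}
$$

We choose $\Omega_h=-3\omega$ and $\gamma_h=\delta\,\omega$ with $\delta\ll1$, and write $K=|\sigma_2|^2$. Up to relative errors $O(\delta^2)$,

$$
K=\tfrac14d_h\delta^2,\qquad {\rm Re}\,\Lambda=\tfrac3{16}K,\qquad |\Lambda|=\tfrac34\sqrt{d_hK}.
\tag{13}
$$

The carrier is attenuated between the cells, leaving the $y$-polarized field untouched. This slows the storage cell without changing $d$, so all $N$ frequencies $\Omega_j$ fit into an arbitrarily narrow band around $\omega$. Every mode then sees (12) with the *whole* depth $d_h$. A phase shift $a\to e^{i\phi}a$ between the cells lets us set the relative phase of $p$ and $q$ in (8) and (10) at will.

For writing, the signal passes through the helper first. From (12),

$$
\big(1-\tfrac12\Lambda\big)a_+^{\rm out}+\tfrac12\Lambda\,a_-^{{\rm out}\dagger}
=a_++\tfrac12\big(\sigma_1\zeta_++\sigma_2\zeta_-^\dagger\big).
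\tag{14}
$$

By (8), the storage cell records this combination, up to an overall phase, if

$$
\ell={\rm Re}\,\Lambda,\qquad g_-=\big|1-\tfrac12\Lambda\big|+\big|\tfrac12\Lambda\big| .
$$

The gain is then one and the noise is $m=K/4$. By (13), the two conditions read $\ell\simeq\frac34m$ and $g_-\simeq\frac32\sqrt{d_hm}$, provided $d_hm\gg1$.

For reading, vacuum enters the helper. For any $\mu>0$,

$$
\mu(1-\Lambda)a_+^{\rm out}+\mu(1+\Lambda)a_-^{{\rm out}\dagger}
=\mu\big(Y+\sigma_1\zeta_++\sigma_2\zeta_-^\dagger\big).
\tag{15}
$$

Up to a phase, this is the optical noise in (10) if

$$
\ell=4\mu^2\,{\rm Re}\,\Lambda,\qquad g_+=\mu\big(|1-\Lambda|+|1+\Lambda|\big),
$$

and then $m=\mu^2(1+K)$. Taking $K=\sqrt{d_h}\gg1$, we again find $\ell\simeq\frac34m$ and $g_+\simeq\frac32\sqrt{d_hm}$.

In each stage the first condition fixes $\lambda$. By (7), the second becomes $1\mp\ell\simeq\frac{3\sqrt3}4m\sqrt{\nu d_h}$. The difference of its two sides changes sign as $m$ is varied continuously, through $\delta$ for writing and $\mu$ for reading. An exact solution therefore exists, with

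$$
m=\Big(\frac4{3\sqrt3}+o(1)\Big)\sqrt{\frac N{d\,d_h}}\quad\text{per stage}.
\tag{16}
$$

For fixed $d/d_h$ and $1\ll N\ll dd_h$, this solution has $m\to0$, $\delta\to0$ and $d_hm\to\infty$, as assumed. The noises of the two stages are independent and add. Two equal cells thus give $3.08\sqrt N/D$ for the complete memory.

The constant improves if the helpers also store data. Take $M$ cells of depth $D/M$. Fill them in the order $k=M,\dots,2$ with successive groups of modes, and empty them in the opposite order. While cell $k$ is in use, the cells behind it are dark and bypassed. The $k-1$ cells in front hold no data. Their values of $\Lambda$ and $|\sigma_{1,2}|^2$ add, so they form one helper with $d_h=(k-1)D/M$. Whatever state this leaves in them is erased by (8) when they are filled.

Give cell $k$ the share $2(k-1)/[M(M-1)]$ of the modes, up to rounding. By (16), every mode then receives the total noise

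$$
m=\Big(\frac8{3\sqrt3}\sqrt{\frac{2M}{M-1}}+o(1)\Big)\frac{\sqrt N}D .
\tag{17}
$$

Since $M$ is arbitrary, this proves the upper bound in (1).

We turn to the lower bound, for which we may assume $m\le1$. By linearity, all feedback can be postponed to the end. The column $B=(B_j)$ is then linear in the outgoing fields of the system without feedback. We express it through the inputs by working backwards in time and upstream.

For a given cell, let the $N$-row matrices $\alpha(t)$ and $\beta(t)$ be the coefficients of $b(t)$ and $b^\dagger(t)$. Let $c=(p_i,q_i)$ collect the columns multiplying $a_i(t)$ and $a_i^\dagger(t)$. Inserting (3) into the derivative of $\alpha b+\beta b^\dagger$ gives

$$
\begin{aligned}
\dot\alpha&=\alpha\,(i\Omega+\tfrac12\gamma)-\sum_i\big(\bar p_iu_i^\dagger+\bar q_iv_i^\dagger\big),\\
\Delta&\equiv c^{\rm in}-c^{\rm out}=\big(\beta v_i^*-\alpha u_i,\ \alpha v_i-\beta u_i^*\big).
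\end{aligned}
\tag{18}
$$

The operators $\xi$ and $\xi^\dagger$ enter $B$ with coefficients $\sqrt\gamma\alpha$ and $\sqrt\gamma\beta$. Passive optics acts unitarily on the beam and time indices of $p$ and of $q$. Below, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|$ the Hilbert–Schmidt norm. For optical coefficients, $\|\cdot\|$ includes the time integral over one stage, and $|\cdot|$ is the norm at one time.

Let $t_1$ separate the stages, and let $\alpha$ now comprise the blocks $\alpha_k$ of all cells. The part of $B$ that stems from the writing stage is $\alpha b+\beta b^\dagger$ at $t_1$, plus commuting records. Its commutator matrix is $\alpha\alpha^\dagger-\beta\beta^\dagger$. Computed from the inputs, the same matrix is at least $I-C$, where $C$ is the Gram matrix of all creation coefficients in $B$ and ${\rm Tr}\,C=Nm$. Hence $\alpha\alpha^\dagger\ge I-C$ at $t_1$. Weyl's monotonicity theorem and $\sqrt z\ge z$ on $[0,1]$ give $\|\alpha(t_1)\|_1\ge N(1-m)$.

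Choose a partial isometry $V$ with ${\rm Tr}\,V\alpha(t_1)=\|\alpha(t_1)\|_1$, and split its rows into blocks $V_k$, one for each cell. Define $s_k(t)=\|V_k\alpha_k(t)\|_1$ and $F_k=\|V_k\|^2$. Then

$$
\begin{gathered}
\sum_kV_k^\dagger V_k\le I,\qquad \sum_kF_k\le N,\\
s_k^2\le F_k\|\alpha_k\|^2,\qquad \sum_ks_k(t_1)\ge N(1-m).
\end{gathered}
\tag{19}
$$

The term $i\Omega$ in (18) multiplies $\alpha_k$ by a unitary matrix and leaves $s_k$ unchanged. Each optical term has rank one, so its trace norm is the product of two vector norms. With (4), for almost all $t$,

$$
\big|\dot s_k-\tfrac12\gamma_ks_k\big|\le\sqrt{d_k\gamma_k/2}\;|V_k\bar c_k| .
$$

Multiply by $2s_k$, integrate over one stage, and put $w_k=\|V_k\bar c_k\|$. The Cauchy–Schwarz inequality gives

$$
\Big|s_k^2({\rm end})-s_k^2({\rm start})-\int\gamma_ks_k^2\,dt\Big|
\le w_k\Big(2d_k\int\gamma_ks_k^2\,dt\Big)^{1/2}.
\tag{20}
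$$

Let $E_k=\int\gamma_k\|\alpha_k\|^2dt$, with $\|\alpha_k(0)\|^2$ added in the writing stage, and let $E=\sum_kE_k$. Since $\alpha$ vanishes at the end of reading, (19) and (20) yield for either stage

$$
s_k^2(t_1)\le\sqrt{F_kE_k}\,\big(\sqrt{F_kE_k}+\sqrt{2d_k}\,w_k\big).
$$

Summing the square roots over $k$ and using Cauchy–Schwarz again, we obtain

$$
N^2(1-m)^2\le NE+\sqrt{NE}\,\sum_k\sqrt{2d_k}\,w_k .
\tag{21}
$$

It remains to bound $w_k$, which measures the amplification supplied by the cells upstream. By (4) and (18),

$$
\|V_k\Delta_l\|^2\le d_lR_{kl},\qquad
R_{kl}=\int\gamma_l\big(\|V_k\alpha_l\|^2+\|V_k\beta_l\|^2\big)dt .
$$

Let $c_0$ denote the coefficients of the external optical inputs of the stage. Following the light from these inputs to cell $k$, the triangle inequality gives

$$
w_k\le\|V_kc_0\|+\sum_{l<k}\|V_k\Delta_l\|+\tfrac12\|V_k\Delta_k\|
\le\|V_kc_0\|+\Big(D_k\sum_lR_{kl}\Big)^{1/2},
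$$

where $D_k=\sum_{l<k}d_l+d_k/4$. Since $2\sum_kd_kD_k\le D^2$,

$$
\sum_k\sqrt{2d_k}\,w_k\le\sqrt{2D}\,\|c_0\|+D\sqrt R,\qquad R=\sum_{k,l}R_{kl}.
\tag{22}
$$

By (19), $R$ is at most the sum of the squared reservoir coefficients. The rule stated below (5) therefore bounds the totals of $E$, $R$ and $\|c_0\|^2$ over both stages by $Nm$, $2Nm$ and $N(1+2m)$, respectively. Inserting (22) into (21) and adding the two stages, we arrive at

$$
2(1-m)^2\le m+\sqrt{\frac{2m(1+2m)D}{N}}+\frac{\sqrt2\,mD}{\sqrt N}.
\tag{23}
$$

This holds for all $N$ and $D$, and it limits $N$ to $O(D^2)$ at any fixed $m<1/2$. If $m=O(\sqrt N/D)$ and $1\ll N\ll D^2$, the first two terms on the right tend to zero. This proves the lower bound in (1).

The same argument shows why passive memories stop at the linear law. Suppose that all $v_i=0$ and there is no feedback. Unit gain is restored by a final amplifier, so an efficiency $\eta$ corresponds to $m=1/\eta-1$. At every step of the backward substitution, $B$ is then expanded in orthonormal annihilation operators and the creation operators of the amplifier's idler. The Gram matrix of the optical coefficients before or after any cell is therefore at most $I+C$. It follows that $\sum_kw_k^2\le N(1+m)$ in each stage, and (21) gives

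$$
2(1-m)^2\le m+2\sqrt{m(1+m)D/N}.
\tag{24}
$$

For small $m$ this means $m\ge(1-o(1))N/D$. Within our model, the linear scaling found in [8] is thus a ceiling for all passive protocols, and (17) lowers the noise by a factor of order $\sqrt N$.

Finally, we prove that (9) and (11) are optimal for one Faraday cell. For $u_i=v_i$, the light enters the equation for $\alpha$ only through $p_i+q_i$, which is the same on both sides of the cell. In (20) we may therefore replace $w$ by $(\|p\|+\|q\|)/\sqrt2$, evaluated at the external inputs.

For writing alone, $B$ consists of $N$ orthonormal spin modes plus records, so $s(t_1)=F=N$. Put $\ell=E/N\le m$. Then $\|p\|^2\le N(1+m-\ell)$ and $\|q\|^2\le Nm$, and (20) gives

$$
1-\ell\le\sqrt{\nu\ell}\,\big(\sqrt{1+m-\ell}+\sqrt m\big).
$$

Dividing by the bracket yields $\sqrt{1+m-\ell}-\sqrt m\le\sqrt{\nu\ell}$. Since $\ell\le m$, it follows that $1-\sqrt m\le\sqrt{\nu m}$, which is $m\ge m_{\rm write}$.

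For reading alone, let $V$ select the $N$ stored modes, so that $s(t_1)\ge F=N$. Put $\ell=N^{-2}\int\gamma s^2dt\le E/N$. Now $\|p\|^2\le N(m-\ell)$, and (20) gives

$$
1+\ell\le\sqrt{\nu\ell}\,\big(\sqrt{m-\ell}+\sqrt m\big).
$$

Decrease $m$ at fixed $\ell$, and if $m=\ell$ is reached, decrease both together. Equality must occur, because the inequality fails at $\ell=0$. At equality $\sqrt m+\sqrt{m-\ell}=g_+$, so $2\sqrt m=g_++\ell/g_+$. Hence $m\ge m_{\rm read}$.

Excess spin noise changes only the constants in our protocols. If the reservoirs carry $\bar n$ thermal quanta, the rule below (5) shows that $m$ grows by at most a factor $1+2\bar n$. Optical loss is more restrictive. A loss $\epsilon$ between the cells adds about $\epsilon q^2$ photons, which is of order $\epsilon d_hm$. The quadratic law therefore requires losses and detector inefficiencies of order $1/D$ or less. Each slice must also keep its atoms, and hold enough of them for the linear model to apply.

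In summary, the interaction that recorded one quadrature in [2] suffices for a complete memory with one pass for writing and one for reading. Its capacity is quadratic in the optical depth, and its noise is asymptotically within a factor $1.54$ of the best possible for any linear single-pass protocol. For a single cell, the optima for writing and reading are given exactly by (9) and (11).

The exact constant in (1) remains open. Cavities, transverse multiplexing [13] and non-Gaussian operations are further resources that lie outside our bounds.

---

[1] K. Hammerer, A. S. Sørensen, and E. S. Polzik, Rev. Mod. Phys. **82**, 1041 (2010).

[2] C. Schori, B. Julsgaard, J. L. Sørensen, and E. S. Polzik, Phys. Rev. Lett. **89**, 057903 (2002).

[3] B. Julsgaard, J. Sherson, J. I. Cirac, J. Fiurášek, and E. S. Polzik, Nature **432**, 482 (2004).

[4] A. Navarathna, J. S. Bennett, and W. P. Bowen, arXiv:2301.03855; M. P. Foreman, J. J. Slim, and W. P. Bowen, arXiv:2512.05457.

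[5] J. Sherson, A. S. Sørensen, J. Fiurášek, K. Mølmer, and E. S. Polzik, arXiv:quant-ph/0505170; C. A. Muschik, K. Hammerer, E. S. Polzik, and J. I. Cirac, Phys. Rev. A **73**, 062329 (2006).

[6] J. Fiurášek, J. Sherson, T. Opatrný, and E. S. Polzik, arXiv:quant-ph/0510099.

[7] A. V. Gorshkov, A. André, M. Fleischhauer, A. S. Sørensen, and M. D. Lukin, Phys. Rev. Lett. **98**, 123601 (2007).

[8] J. Nunn *et al.*, Phys. Rev. Lett. **101**, 260502 (2008).

[9] R. Filip, Phys. Rev. A **80**, 022304 (2009); W. Qin *et al.*, arXiv:1709.09555; H. Shi and Q. Zhuang, arXiv:2404.09441.

[10] C. Bærentsen *et al.*, arXiv:2302.13633.

[11] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[12] V. Josse, M. Sabuncu, N. J. Cerf, G. Leuchs, and U. L. Andersen, Phys. Rev. Lett. **96**, 163602 (2006).

[13] A. Grodecka-Grad, E. Zeuthen, and A. S. Sørensen, arXiv:1110.6771.
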